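\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[letterpaper,hmargin=0.95in,vmargin=1.1in]{geometry}
\usepackage{algorithm,algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{\quad Input:}}
\algrenewcommand\algorithmicensure{\textbf{\quad Output:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{Tight Bounds for Submodular Function Maximization\\under Linear Packing Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the maximization of a monotone submodular function
subject to $m$ packing constraints $Ax_S \le b$ of width
$W = \min\{b_i/A_{ij} : A_{ij} > 0\}$. Azar and Gamzu gave a
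deterministic $\Omega(1/m^{1/W})$-approximation for this problem,
matching the classical guarantee for packing integer programs.

We show that the right exponent is $1/\lceil W\rceil$. For every
fixed $W$, we give a deterministic combinatorial algorithm with
ratio $\Omega(1/m^{1/\lceil W\rceil})$. This is a polynomial
improvement at every non-integral width, even for linear
objectives. We also give a deterministic algorithm with ratio
$\Omega(1/k^{1/\lfloor W\rfloor})$ for arbitrary $k$-column sparse
matrices, which previously required randomization. For fixed $W>1$
it also has ratio $\Omega(1/\Delta^{1/(\lceil W\rceil-1)})$, where
$\Delta$ is the largest normalized column sum, and this improves on
the best randomized bound at non-integral widths. Finally, we prove
that under Gap-ETH all three ratios are optimal up to constant
factors for every fixed $W>1$.
\end{abstract}

\section{Introduction}
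A set function $f: 2^{[n]} \to \bbR_+$ is \emph{submodular} if its
marginal values $f_S(j) = f(S\cup\{j\}) - f(S)$ satisfy
$f_S(j) \ge f_T(j)$ whenever $S \subseteq T$ and $j \notin T$. All
submodular functions in this paper are also \emph{normalized} and
\emph{monotone}, meaning that $f(\emptyset)=0$ and that no marginal
value is negative. They are accessed through a \emph{value oracle},
whose answers are rational numbers of polynomial length.

Given such a function, a non-zero matrix $A \in [0,1]^{m\times n}$
and a vector $b \in [1,\infty)^m$, we seek a set $S$ of maximum
value whose characteristic vector satisfies $Ax_S \le b$. When $f$
is linear, this is a packing integer program. The \emph{width} of
the instance is $W = \min\{b_i/A_{ij} : A_{ij}>0\} \ge 1$. We
rescale the rows by setting $a_{ij} = WA_{ij}/b_i \in [0,1]$, so
that $S$ is feasible exactly when its \emph{load}
$a_i(S) = \sum_{j\in S}a_{ij}$ is at most $W$ in every row $i$. We
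write $k$ for the largest number of non-zero entries in a column,
and $\Delta = \max_j \sum_i a_{ij}$ for the largest column sum. Thus
$1 \le \Delta \le k \le m$.

\medskip\noindent{\bf Previous work.}
Under a cardinality constraint, the best possible ratio is
$1-1/e$~\cite{NWF78,NW78,Feige98}. This ratio is attainable under
one packing constraint~\cite{Sviridenko04} and, up to $\epsilon$,
under constantly many~\cite{KST09}. For an arbitrary number of
constraints and a linear objective, randomized rounding gives
$\Omega(1/m^{1/W})$, and it gives
$\Omega(1/m^{1/(\lfloor W\rfloor+1)})$ if $A$ is
binary~\cite{RT87,Raghavan88,Srinivasan99}. Azar and
Gamzu~\cite{AG12} obtained both ratios for submodular objectives by
deterministic multiplicative updates. They also obtained
$(1-\epsilon)(1-1/e)$ when $W=\Omega(\ln m/\epsilon^2)$.

Randomized algorithms do better on sparse matrices. Bansal, Korula,
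Nagarajan and Srinivasan~\cite{BKNS12} achieved
$\Omega(1/k^{1/\lfloor W\rfloor})$ by rounding with alteration.
Chekuri, Quanrud and Torres~\cite{CQT20} used a different alteration
rule to achieve $\Omega(1/\Delta^{1/(W-1)})$ for $W\ge2$,
$\Omega(\theta^2/\Delta)$ for $W=1+\theta\le2$, and $1-\epsilon$ for
$W=\Omega(\ln(\Delta/\epsilon)/\epsilon^2)$. These last bounds are
for linear objectives. Rules of this kind extend to submodular
objectives through contention resolution~\cite{CVZ14}, at the cost
of a factor $1-1/e$. Azar and Gamzu set the goal of matching the
bound of~\cite{BKNS12} deterministically, and reached
$\Omega(1/(Wk^{1/W}))$ for binary matrices.

On the negative side, Chekuri and Khanna~\cite{CK04} showed that the
exponent for binary matrices is optimal unless
$\mathrm{NP}=\mathrm{ZPP}$. Hardness results that are precise up to
constant factors are rarer. Doron-Arad, Kulik and
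Manurangsi~\cite{DKM24} excluded a ratio of $\omega(1/\sqrt m)$ under
Gap-ETH, using non-binary matrices. Lee, Svensson and
Thiery~\cite{LST25} excluded $\omega(1/k)$ for $k$-set packing unless
$\mathrm{NP}\subseteq\mathrm{BPP}$.

\medskip\noindent{\bf Our contribution.}
Let $\{z\}=z-\lfloor z\rfloor$. For $t\ge1$ and $z>0$, define
$$
\rho(t,z)=\min\Big\{\,t^{1/\lfloor z\rfloor},\
\big(t/\{z\}\big)^{1/(\lfloor z\rfloor+1)}\Big\},
$$
where a term involving a division by zero is omitted. For fixed $z$
we have $\rho(t,z)=\Theta(t^{1/\lceil z\rceil})$, and for all
$z\ge1$ we have $\rho(t,z)\le 2t^{1/z}$. The constants hidden in the
next two theorems are absolute.

\begin{theorem}\label{th:general}
Monotone submodular maximization under linear packing constraints
admits a deterministic polynomial-time
$\Omega(1/\rho(m,W))$-approximation that makes $O(n^2)$ value
queries.
\end{theorem}

For fixed $W$ the ratio is $\Omega(1/m^{1/\lceil W\rceil})$. At
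width $1.01$, for example, the loss drops from about $m^{0.99}$ to
$O(\sqrt m)$. To our knowledge the bound is new even for linear
objectives and randomized algorithms. It contains the known bound
for binary matrices, where each $b_i$ may be replaced by
$\lfloor b_i\rfloor+1/2$. The algorithm is that of Azar and Gamzu
with one essential change: their exponential weight function is
replaced by its piecewise linear interpolation.

Our second result removes the dependence on $m$.

\begin{theorem}\label{th:sparse}
The problem admits a deterministic polynomial-time
$\Omega(1/k^{1/\lfloor W\rfloor})$-approximation. If $W>1$, it also
admits a deterministic polynomial-time
$\Omega(1/\rho(\Delta,W-1))$-approximation.
\end{theorem}

The first bound derandomizes the guarantee of~\cite{BKNS12} for
arbitrary matrices. The second improves the exponent $1/(W-1)$
of~\cite{CQT20} to $1/(\lceil W\rceil-1)$, and improves their
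$\Omega(\theta^2/\Delta)$ to $\Omega(\theta/\Delta)$. The algorithm
needs no linear programming solver, but it makes $O(n^5)$ queries,
many more than the first one. It also allows $m$ to be replaced by
$\Delta/\epsilon$ in the large width theorem of~\cite{AG12}.

\begin{theorem}\label{th:wide}
For every fixed rational $\epsilon\in(0,1/4)$, the problem admits a
deterministic polynomial-time $(1-4\epsilon)(1-1/e)$-approximation
when $W\ge 20\ln(\Delta/\epsilon)/\epsilon^2$.
\end{theorem}

We complement these algorithms with matching lower bounds. They rely
on the randomized Gap Exponential Time Hypothesis, which is stated
in Section~\ref{sec:hard}. A ratio expressed in terms of a parameter
is understood to hold, in expectation, on all instances in which the
parameter is at most the given value.

\begin{theorem}\label{th:hard}
Assume randomized Gap-ETH and fix a rational $W\ge1$. Even when
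$f(S)=|S|$, no randomized polynomial-time algorithm for instances of
width $W$ has any of the following ratios:
\begin{enumerate}
\item $\omega(1/m^{1/\lceil W\rceil})$ or
$\omega(1/\Delta^{1/(\lceil W\rceil-1)})$, if $W>1$;
\item $\omega(1/k^{1/\lfloor W\rfloor})$;
\item $\omega(\ln m/m)$, if $W=1$.
\end{enumerate}
\end{theorem}

Hence, for every fixed $W>1$, the approximability in terms of each
of $m$, $k$ and $\Delta$ is determined up to a constant factor. In
particular, the ratio of Azar and Gamzu is optimal at a width $W>1$
if and only if $W$ is an integer. The proof also shows that the
$\Omega(1/\sqrt m)$ ratio for set packing over $m$
points~\cite{HKT00} is optimal up to a constant. One case remains
open: at $W=1$, our bounds in terms of $m$ differ by a factor of
$\ln m$. For widths that vary with $m$, we show in
Appendix~\ref{app:gap} that the integrality gap of the natural
relaxation is $\Theta(\rho(m,W))$, uniformly in $m$ and $W$.

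\medskip\noindent{\bf Other related work.}
Our second algorithm works with the upper bounds
$f(T)+\sum_j x_jf_T(j)$ of Wolsey~\cite{Wolsey82}. Calinescu,
Chekuri, P\'al and Vondr\'ak~\cite{CCPV07} related these bounds to
independent rounding by adding elements at random times. The idea of
either rounding a point or finding a bound that cuts it off was used
by Gupta and Levin~\cite{GL20}, and was turned into a randomized
$(1-1/e-\epsilon)$-approximation framework by Buchbinder, Naor and
Wajc~\cite{BNW25}. What we add is a pessimistic estimator, in the
sense of Raghavan~\cite{Raghavan88}, that makes both the sampling
and the alteration deterministic. Other deterministic algorithms are
known for a matroid constraint~\cite{BF24}, for constantly many
packing constraints~\cite{MSSU19}, and for non-monotone objectives
at large width~\cite{SZZZ22}. The leading constant for $k$-column
sparse programs was improved in~\cite{BSSX17}. We make no attempt to
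optimize constants.

\section{Submodular Maximization with General Packing Constraints}
\label{sec:general}
This section proves Theorem~\ref{th:general}. In the design of our
algorithms we assume that $W<n$, since otherwise $[n]$ is feasible,
and that the optimal value $\OPT$ is positive. Note that every
singleton is feasible.

\subsection{The algorithm}
For an update factor $\mu>1$ and $z\ge0$, let
$$
\phi(z)=\mu^{\lfloor z\rfloor}\big(1+(\mu-1)\{z\}\big).
$$
This function agrees with $\mu^z$ at the integers and is linear
between them. It obeys the same growth bound as $\mu^z$, but it can
be much larger at non-integral points, and this is the source of the
improvement. The algorithm prices each row by applying $\phi$ to its
load, and repeatedly adds the element of least price per unit of
marginal value.

\begin{algorithm}[h]
\caption{Interpolated Multiplicative Updates}\label{alg:greedy}
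\begin{algorithmic}[1]
\Require An instance and an update factor $\mu>1$
\Ensure A feasible set
\State $S\gets\emptyset$
\While{$S$ is feasible and $f_S(j)>0$ for some $j$}
\State Among the elements with $f_S(j)>0$, choose $j$ minimizing
$\sum_i a_{ij}\phi(a_i(S))/f_S(j)$
\State $S\gets S\cup\{j\}$
\EndWhile
\State \textbf{if} $S$ is feasible \textbf{then} return $S$
\State \textbf{else} return the better of $S\setminus\{j\}$ and
$\{j\}$, where $j$ is the last element added
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
We use the following notation.
\begin{itemize}
\item Let $P=\{x\in[0,1]^n:\sum_ja_{ij}x_j\le W\text{ for all }i\}$
and $U(T,x)=f(T)+\sum_jx_jf_T(j)$. Let $x^*\in P$ be the
characteristic vector of an optimal set. Monotonicity and
submodularity give
\begin{equation}\label{eq:cut}
U(T,x^*)\ge\OPT\qquad\text{for every }T\subseteq[n].
\end{equation}
\item Let $S_t$ be the set after iteration $t$, and let $\tau$ be
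the number of iterations. Let $\delta_t=f(S_t)-f(S_{t-1})$ and
$\Lambda_t=\sum_i\phi(a_i(S_t))$, and let $\alpha_t$ be the minimum
attained in iteration $t$.
\end{itemize}

\noindent{\bf Correctness.}
The loop stops as soon as $S$ becomes infeasible. Therefore
$S_{\tau-1}$ is feasible, and so is the returned set.

\smallskip\noindent{\bf Approximation.}
We first collect the properties of $\phi$ that are used in the
paper.

\begin{claim}\label{cl:phi}
The function $\phi$ is strictly increasing, and for all $z\ge0$:
\begin{enumerate}
\item[(a)] $\phi(z+1)=\mu\phi(z)$ and $\phi(z)\ge\mu^z$.
\item[(b)] $\phi(z+c)\le(1+(\mu-1)c)\,\phi(z)$ for every
$c\in[0,1]$.
\item[(c)] If $z>0$, $t,C\ge1$ and $\mu\ge C\rho(t,z)$, then
$\phi(z)\ge C^{(z+1)/3}\,t$.
\end{enumerate}
\end{claim}
\begin{proof}
The identity in (a) is immediate. Since $\phi$ linearly interpolates
the increasing convex function $\mu^z$, it is increasing, convex,
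and at least $\mu^z$. Convexity gives
$\phi(z+c)\le(1-c)\phi(z)+c\phi(z+1)$, which is (b).

For (c), suppose that the first term attains the minimum in
$\rho(t,z)$. Then $\lfloor z\rfloor\ge1$ and
$\phi(z)\ge\mu^{\lfloor z\rfloor}\ge C^{\lfloor z\rfloor}t$. If the
second term attains it, then
$\phi(z)\ge\{z\}\mu^{\lfloor z\rfloor+1}\ge C^{\lfloor z\rfloor+1}t$.
In both cases the exponent of $C$ is at least $(z+1)/3$.
\end{proof}

The next lemma follows the potential argument of~\cite{AG12}.

\begin{lemma}\label{lem:greedy}
If $\phi(W)\ge e^Wm$, then Algorithm~\ref{alg:greedy} returns a set
of value at least $\OPT/(4\mu)$.
\end{lemma}
\begin{proof}
By submodularity the returned set has value at least $f(S_\tau)/2$.
So it suffices to show that $f(S_\tau)\ge\OPT/(2\mu)$, and we may
assume that $f(S_\tau)\le\OPT/2$. By~\eqref{eq:cut}, some element
then has positive marginal value with respect to $S_\tau$. Thus the
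loop stopped because a load exceeded $W$, and
$\Lambda_\tau\ge\phi(W)\ge e^Wm$.

In iteration $t$, every element $j$ satisfies
$\alpha_tf_{S_{t-1}}(j)\le\sum_ia_{ij}\phi(a_i(S_{t-1}))$. We
multiply by $x^*_j$, sum over $j$, and use~\eqref{eq:cut} and
$x^*\in P$ to obtain
$$
\alpha_t\cdot\frac{\OPT}{2}\le
\alpha_t\sum_jx^*_jf_{S_{t-1}}(j)\le W\Lambda_{t-1}.
$$
Applying Claim~\ref{cl:phi}(b) to each row now gives
$$
\Lambda_t\le\Lambda_{t-1}+(\mu-1)\alpha_t\delta_t
\le\Lambda_{t-1}\Big(1+\frac{2\mu W\delta_t}{\OPT}\Big)
\le\Lambda_{t-1}\exp\Big(\frac{2\mu W\delta_t}{\OPT}\Big).
$$
Since $\Lambda_0=m$, it follows that
$e^Wm\le m\exp(2\mu Wf(S_\tau)/\OPT)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Run Algorithm~\ref{alg:greedy} with an integer $\mu$ between
$e^3\rho(m,W)$ and twice that value. Claim~\ref{cl:phi}(c) gives
$\phi(W)\ge e^Wm$, so Lemma~\ref{lem:greedy} applies. There are at
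most $n$ iterations, each making $O(n)$ queries. All loads are at
most $n$, so all numbers have polynomial length.
\end{proof}

\section{Submodular Maximization with Sparse Packing Constraints}
\label{sec:sparse}
This section proves Theorems~\ref{th:sparse} and~\ref{th:wide}. The
known randomized algorithms sample a set from a fractional point and
then discard the elements that are blocked by others. Their analysis
uses the FKG inequality to show that being blocked is negatively
correlated with having a large marginal value. This is an obstacle
to derandomization, since after some choices are fixed, the elements
that are still valuable may be precisely the blocked ones. We
overcome it by charging each chosen element at once for the blocking
it may cause later, at the \emph{current} marginal values. These
values can only decrease, so the charge remains sufficient.

\subsection{The algorithm}
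\noindent{\bf Alarms.}
An \emph{alarm} is a triple $h=(c,z,\kappa)$, where $c\in[0,1]^n$,
$z\in[0,n]$, and $\kappa\ge\langle c,x\rangle$ for all $x\in P$. For
a multiset $M$ of elements, let $c(M)$ be the sum of $c_j$ over
$M$, counted with multiplicity, and let
$$
h(M)=\phi(c(M))/\phi(z).
$$
Note that $h(M)<1$ if and only if $c(M)<z$. An \emph{alarm system}
assigns a list $\cH_j$ of alarms to each element $j$. An element
$j\in M$ \emph{survives} in $M$ if $h(M-j)<1$ for all $h\in\cH_j$,
where $M-j$ is $M$ with one copy of $j$ removed. The system is
\emph{sound} if the survivors of every multiset form a feasible set.

We use two systems. The first is a variant of the distinction
between big and small entries in~\cite{BKNS12}. The second encodes
the rule of~\cite{CQT20}, under which an element is blocked only by
elements that are no larger.
\begin{itemize}
\item \emph{The counting system.} Let $r=\lfloor W\rfloor$, and call
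$j$ \emph{big} in row $i$ if $a_{ij}>1/2$. Element $j$ gets one alarm
for each row $i$ with $a_{ij}>0$, and this alarm has $\kappa=2W$. If
$j$ is big, then $c$ is the indicator vector of the big elements of
row $i$, and $z=r$. Otherwise, $c$ is row $i$ itself and $z=r-1/2$.
\item \emph{The scaled system.} Element $j$ gets one alarm for each
row $i$ with $a_{ij}>W/n$. This alarm has $\kappa=W/a_{ij}$ and
$z=\kappa-1$. Its vector is given by $c_{j'}=a_{ij'}/a_{ij}$ if
$a_{ij'}\le a_{ij}$, and $c_{j'}=0$ otherwise.
\end{itemize}
Given an update factor $\mu>1$ and a sampling rate $p\in(0,1)$, we
set $\lambda_h=(\mu-1)p\kappa$ and $G_h=1+\lambda_h/n$ for each alarm
$h=(c,z,\kappa)$. The \emph{risk} of $h$ is
$$
R(h)=(1+\lambda_h)\,e^{\lambda_h}/\phi(z).
$$
The algorithm is given a number $\beta<1$ such that
$\sum_{h\in\cH_j}R(h)\le\beta$ for every $j$.

\smallskip\noindent{\bf Rounding.}
Given $x\in P$, let $y_j=px_j/n$ and $\gamma=1-p/n$. The rounding
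procedure builds a sequence $j_1,\ldots,j_n$ over $[n]\cup\{\bot\}$.
Repetitions are allowed, $\bot$ means that nothing is added, and
$\cH_\bot$ is empty. Let $M_t$ be the multiset of elements among
$j_1,\ldots,j_t$, let $T_t$ be its underlying set, and let
$\delta_t=f(T_t)-f(T_{t-1})$. We estimate the value lost to
alteration by
\begin{equation}\label{eq:Phi}
\Phi_t=\sum_{s=1}^{t}\delta_s\sum_{h\in\cH_{j_s}}G_h^{\,n-t}\,h(M_t-j_s)
+(n-t)\sum_{j=1}^{n}y_jf_{T_t}(j)\sum_{h\in\cH_j}G_h^{\,n-t}
\big(h(M_t)-h(\emptyset)\big).
\end{equation}
The first term accounts for the elements already chosen, and the
second for the harm they do to future elements.

Besides a feasible set, the procedure returns a set $T$. If the
feasible set is poor, then the marginal values at $T$ point from $x$
towards the optimum. The main loop follows this direction, as in the
relaxation method for linear inequalities~\cite{Agmon54,MS54}.

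\begin{algorithm}[h]
\caption{Deterministic Rounding with Alteration}\label{alg:sparse}
\begin{algorithmic}[1]
\Require An instance, a sound alarm system, and rationals $\mu>1$ and
$p,\beta,\epsilon\in(0,1)$
\Ensure A feasible set
\Function{Round}{$x$}
\For{$t\gets1$ to $n$}
\State Choose $j_t\in[n]\cup\{\bot\}$ maximizing
$\big(\beta+(1-\beta)\gamma^{n-t}\big)f(T_t)-\Phi_t$\label{line:choice}
\EndFor
\State Let $S$ be the set of survivors in $M_n$
\State Let $T$ be a set among $T_0,\ldots,T_{n-1}$ minimizing $U(T,x)$
\State return $(S,T)$
\EndFunction
\smallskip
\State $x\gets0$, $F\gets\max_jf(\{j\})$
\For{$\lfloor n^2/\epsilon^2\rfloor+1$ iterations}
\If{$\sum_ja_{ij}x_j>(1+\epsilon)W$ for some row $i$}
\State $d_j\gets-a_{ij}$ for all $j$
\Else
\State $(S,T)\gets\textsc{Round}(x/(1+\epsilon))$, and
$d_j\gets f_T(j)/F$ for all $j$
\EndIf
\State $x\gets x+\epsilon d/n$, with each coordinate clipped to $[0,1]$
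\EndFor
\State return the best set $S$ found
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
Evaluating $\Phi_t$ takes $O(n)$ queries, so the algorithm makes
$O(n^5/\epsilon^2)$ queries in total. Both systems have at most $mn$
alarms, and $\phi$ is evaluated only on $[0,n]$. Hence the running
time is polynomial.

\smallskip\noindent{\bf Correctness.}
The output is a set of survivors, so its feasibility follows from
the next lemma.

\begin{lemma}\label{lem:sound}
The counting system and the scaled system are sound.
\end{lemma}
\begin{proof}
Let $S$ be the set of survivors in $M$, and fix a row $i$.

Consider the counting system. If some $j\in S$ has
$0<a_{ij}\le1/2$, then its alarm for row $i$ gives
$a_i(S)<(r-1/2)+a_{ij}\le W$. Otherwise, only big elements contribute
to $a_i(S)$. If $j\in S$ is big, then $M-j$ contains at most $r-1$ big
elements, so $a_i(S)\le r\le W$.

For the scaled system, let $j\in S$ maximize $a_{ij}$. If
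$a_{ij}\le W/n$, then $a_i(S)\le W$. Otherwise, the alarm of $j$ for
row $i$ gives $a_i(S)\le a_{ij}(c(M-j)+1)<a_{ij}\kappa=W$.
\end{proof}

\noindent{\bf Approximation.}
We compare each step of \textsc{Round} with a \emph{random step}, in
which $j_{t+1}$ equals $j$ with probability $y_j$, and equals $\bot$
with the remaining probability. The expected gain of such a step is
$g_t=\sum_jy_jf_{T_t}(j)$. The key fact is that the estimated loss
grows by at most a $\beta$ fraction of this gain, whatever the
history is.

\begin{lemma}\label{lem:drift}
For every $t<n$ and every $j_1,\ldots,j_t$, a random step satisfies
$\E[\Phi_{t+1}]\le\Phi_t+\beta g_t$.
\end{lemma}
\begin{proof}
Let $\ell=n-t$. By Claim~\ref{cl:phi}(b), every alarm $h$ and every
fixed multiset $M$ satisfy
\begin{equation}\label{eq:growth}
\E[h(M+j_{t+1})]\le\big(1+(\mu-1)\langle c,y\rangle\big)h(M)
\le G_h\,h(M).
\end{equation}
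We split $\Phi_{t+1}$ into three parts. The first consists of the
summands with $s\le t$ in the first term of~\eqref{eq:Phi}.
By~\eqref{eq:growth} with $M=M_t-j_s$, its expectation is at most
the first term of $\Phi_t$. The second part is the summand with
$s=t+1$, whose expectation is
$$
\sum_jy_jf_{T_t}(j)\sum_{h\in\cH_j}G_h^{\ell-1}h(M_t).
$$
The third part is the second term of $\Phi_{t+1}$. In every outcome
we have $f_{T_{t+1}}(j)\le f_{T_t}(j)$ and
$h(M_{t+1})-h(\emptyset)\ge0$. So by~\eqref{eq:growth}, its
expectation is at most
$$
(\ell-1)\sum_jy_jf_{T_t}(j)\sum_{h\in\cH_j}G_h^{\ell-1}
\big(G_h\,h(M_t)-h(\emptyset)\big).
$$
Adding the three bounds and subtracting $\Phi_t$, we obtain
$$
\E[\Phi_{t+1}]-\Phi_t\le\sum_jy_jf_{T_t}(j)\sum_{h\in\cH_j}
\Big[\big(G_h^{\ell-1}-G_h^{\ell}\big)h(M_t)
+G_h^{\ell-1}\big(1+\ell(G_h-1)\big)h(\emptyset)\Big].
$$
The coefficient of $h(M_t)$ is not positive. Moreover,
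$G_h^{\ell-1}\le e^{\lambda_h}$, $\ell(G_h-1)\le\lambda_h$, and
$h(\emptyset)=1/\phi(z)$. Each bracket is therefore at most $R(h)$,
and the lemma follows from the choice of $\beta$.
\end{proof}

\begin{lemma}\label{lem:round}
For every $x\in P$, the pair returned by $\textsc{Round}(x)$
satisfies $f(S)\ge(1-\beta)(1-e^{-p})\,U(T,x)$.
\end{lemma}
\begin{proof}
Let $u=U(T,x)$. This is a fixed number, and $U(T_t,x)\ge u$ for each
$t<n$ along the actual run. Define
$$
\Psi_t=(1-\beta)\Big(u-\gamma^{n-t}\big(u-f(T_t)\big)\Big)
+\Big(\beta f(T_t)-\Phi_t\Big).
$$
Consider a random step after the first $t$ actual steps. We have
$$
g_t=\frac pn\big(U(T_t,x)-f(T_t)\big)\ge(1-\gamma)\big(u-f(T_t)\big),
$$
and so $\E[u-f(T_{t+1})]\le\gamma(u-f(T_t))$. Thus the first term of
$\Psi$ does not decrease in expectation. By Lemma~\ref{lem:drift},
neither does the second. Now $\Psi_{t+1}$ differs from the quantity
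maximized in line~\ref{line:choice} by an amount that does not
depend on $j_{t+1}$. Hence the actual step satisfies
$\Psi_{t+1}\ge\Psi_t$. Since $\Phi_0=0$, we conclude that
$$
f(T_n)-\Phi_n=\Psi_n\ge\Psi_0=(1-\beta)(1-\gamma^n)u
\ge(1-\beta)(1-e^{-p})u.
$$

It remains to show that $f(S)\ge f(T_n)-\Phi_n$. If $j_s\in S$, then
submodularity gives $f(S\cap T_s)-f(S\cap T_{s-1})\ge\delta_s$.
Therefore $f(S)\ge\sum_{s:\,j_s\in S}\delta_s$. If $j_s$ is an
element outside $S$, then $h(M_n-j_s)\ge1$ for some
$h\in\cH_{j_s}$. Therefore
$\Phi_n\ge\sum_{s:\,j_s\notin S}\delta_s$. The two sums add up to
$f(T_n)$.
\end{proof}

\begin{lemma}\label{lem:outer}
Algorithm~\ref{alg:sparse} returns a set of value at least
$(1-\epsilon)^2(1-\beta)(1-e^{-p})\,\OPT$.
\end{lemma}
\begin{proof}
We claim that some iteration calls \textsc{Round} and receives a set
$T$ with $U(T,x)\ge(1-\epsilon)\OPT$. Suppose not. Then
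$\langle d,x^*-x\rangle\ge\epsilon$ in every iteration. Indeed, when
a row is violated, this inner product exceeds $\epsilon W$.
Otherwise, by~\eqref{eq:cut}, it equals
$(U(T,x^*)-U(T,x))/F\ge\epsilon\,\OPT/F\ge\epsilon$. In both cases
$\|d\|^2\le n$, so
$$
\|x+\epsilon d/n-x^*\|^2\le\|x-x^*\|^2-2\epsilon^2/n+\epsilon^2/n.
$$
Clipping does not increase the distance to $x^*$. The squared
distance, which is initially at most $n$, thus drops by at least
$\epsilon^2/n$ more than $n^2/\epsilon^2$ times. This contradiction
proves the claim. In the iteration that it provides,
$U(T,x/(1+\epsilon))\ge U(T,x)/(1+\epsilon)\ge(1-\epsilon)^2\OPT$,
and Lemma~\ref{lem:round} completes the proof.
\end{proof}

To obtain the two theorems, we now choose the parameters and bound
the risks.

\begin{proof}[Proof of Theorem~\ref{th:sparse}]
In both parts we take $\epsilon=\beta=1/2$. By Lemmas~\ref{lem:sound}
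and~\ref{lem:outer}, the ratio is $\Omega(p)$ provided that the
total risk of each element is at most $1/2$.

For the first part, use the counting system with an integer $\mu$
between $8ek^{1/r}$ and twice that value, and with $p=1/(4\mu)$.
Every alarm has $\lambda_h\le W/2\le r$ and
$\phi(z)\ge\phi(r-1/2)\ge\mu^r/2$. An element has at most $k$
alarms, and $1+r\le2^r$. So its total risk is at most
$2k(2e/\mu)^r\le2/4^r\le1/2$.

For the second part, use the scaled system with an integer $\mu$
between $e^{18}\rho(\Delta,W-1)$ and twice that value, and with
$p=1/\mu$. Claim~\ref{cl:phi}(c) gives $\phi(W-1)\ge e^{6W}\Delta$.
Consider the alarm $h$ of element $j$ for row $i$, and write
$\kappa=W+v$ with $v\ge0$. Since $\lambda_h\le\kappa$, we have
$(1+\lambda_h)e^{\lambda_h}\le e^{2W+2v}$. By Claim~\ref{cl:phi}(a),
$$
\phi(\kappa-1)\ge\mu^{\lfloor v\rfloor}\phi(W-1)\ge e^{3v-3}e^{6W}\Delta.
$$
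Also, $a_{ij}=W/(W+v)\ge1/(1+v)\ge e^{-v}$. Consequently
$$
R(h)\le\frac{e^{3-4W}e^{-v}}{\Delta}\le\frac{a_{ij}}{2\Delta},
$$
and the sum over all rows is at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wide}]
Use the scaled system with $\mu=1+\epsilon$, $p=1-\epsilon$ and
$\beta=\epsilon$. The alarm $h$ of element $j$ for row $i$ has
$\lambda_h=(\epsilon-\epsilon^2)\kappa$, and hence
$1+\lambda_h\le2\kappa$. By Claim~\ref{cl:phi}(a),
$\phi(\kappa-1)\ge(1+\epsilon)^{\kappa-1}\ge
\frac12e^{(\epsilon-\epsilon^2/2)\kappa}$. Therefore
$$
R(h)\le4\kappa e^{-\epsilon^2\kappa/2}
=\frac{4a_{ij}}{W}\,\kappa^2e^{-\epsilon^2\kappa/2}
\le\frac{128\,a_{ij}}{W\epsilon^4}\,e^{-\epsilon^2W/4},
$$
where the last step uses
$e^{\epsilon^2\kappa/4}\ge\epsilon^4\kappa^2/32$ and $\kappa\ge W$.
The assumption on the width gives $W\ge128$ and
$e^{-\epsilon^2W/4}\le(\epsilon/\Delta)^5$. So
$R(h)\le\epsilon a_{ij}/\Delta$, and the total risk of $j$ is at
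most $\epsilon$. By Lemma~\ref{lem:outer} and the concavity of
$1-e^{-p}$, the ratio is at least
$(1-\epsilon)^4(1-1/e)\ge(1-4\epsilon)(1-1/e)$.
\end{proof}

\section{Hardness of Maximization with Packing Constraints}
\label{sec:hard}
This section proves Theorem~\ref{th:hard}. \emph{Randomized
Gap-ETH}~\cite{Dinur16,MR17} asserts that there are constants
$\delta,\eta\in(0,1)$ with the following property. Given a 3-CNF
formula with $N$ clauses, no bounded-error randomized algorithm
running in time $O(2^{\eta N})$ can distinguish whether the formula
is satisfiable or is \emph{far from satisfiable}, meaning that every
assignment violates at least $\delta N$ clauses.

As in Chalermsook et al.~\cite{CCK17}, our elements are assignments
to random subsets of the clauses. The difficulty is to enforce their
consistency with few constraints. Comparing $K$ assignments bit by
bit, in pairs, takes about $K^2\ln K$ binary constraints. We save the
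logarithm by arranging the assignments in a grid and using them as
slopes of lines, so that one small plane compares many bits of many
pairs at once.

\subsection{The reduction}
Fix a small constant $\alpha\in(0,1)$, let $N$ be large, and set
$$
t=\lfloor\alpha\delta N/4\rfloor,\qquad q=2^t,\qquad K=q^2,\qquad
s=\lceil4/(\alpha\delta)\rceil.
$$
Choose sets of clauses $C_1,\ldots,C_q$ by putting each clause in
each set independently with probability $\alpha$. Let $X_u$ be the
set of variables of $C_u$. We call the choice \emph{good} if every
$C_u$ has at most $2\alpha N$ clauses, and any $s$ of the sets
together miss fewer than $\delta N$ clauses. The reduction aborts if
some $C_u$ is too large, so we may assume that $|X_u|\le6\alpha N$.

\smallskip\noindent{\bf Elements.}
A \emph{cell} is a pair $(u,v)\in[q]^2$. An element is a triple
$(u,v,\sigma)$, where $(u,v)$ is a cell and $\sigma$ is an assignment
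to $X_u\cup X_v$ that satisfies $C_u\cup C_v$. There are
$n\le K2^{12\alpha N}$ elements. Two distinct elements
$(u,v,\sigma)$ and $(u',v',\sigma')$ \emph{conflict} if one of the
following holds:
\begin{itemize}
\item they lie in the same cell;
\item $u\ne u'$, and $\sigma,\sigma'$ disagree on $X_u\cap X_{u'}$;
\item $v\ne v'$, and $\sigma,\sigma'$ disagree on $X_v\cap X_{v'}$.
\end{itemize}
A satisfying assignment of the formula restricts to one element in
each cell. We call these $K$ elements a \emph{planted set}.

\smallskip\noindent{\bf Lines.}
We associate with each element $j$ a subset $B_j$ of a universe $Y$.
Let $\bbF$ be the field of size $2q$, and let
$L=\lceil6\alpha N/t\rceil=O(1)$. For every unordered pair of
distinct $u,u'\in[q]$, do the following. Split $X_u\cap X_{u'}$ into
$L$ possibly empty blocks of at most $t$ variables, and encode the
assignments to each block injectively in $\bbF$. Give distinct
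\emph{offsets} in $\bbF$ to the $2q$ cells whose first coordinate is
$u$ or $u'$. For each block, add a new copy of the plane $\bbF^2$ to
$Y$. For each element $j$ in one of these cells, add to $B_j$ the
line
$$
\{(\xi,\,z\xi+o):\xi\in\bbF\}
$$
of this plane, where $o$ is the offset of the cell of $j$, and $z$
encodes the assignment of $j$ to the block. Finally, repeat the whole
construction with second coordinates in place of first coordinates.
We obtain $|Y|\le4LK^2$ and $|B_j|\le4LK$.

\smallskip\noindent{\bf Constraints.}
For a fixed integer $r\ge1$, we define a binary matrix $A^{(r)}$. It
has a row for each pair $(y,H)$, where $y\in Y$ and $H$ is a set of
$r-1$ cells. The entry of element $j$ in this row is $1$ if
$y\in B_j$ or the cell of $j$ belongs to $H$. The matrix has
$O(K^{r+1})$ rows, and each column has at most
$|B_j|K^{r-1}+|Y|K^{r-2}=O(K^r)$ ones.

\subsection{Analysis}
\begin{claim}\label{cl:good}
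The choice of $C_1,\ldots,C_q$ is good with probability $1-o(1)$. If
it is good and the formula is far from satisfiable, then any $s^2$
elements include a conflicting pair.
\end{claim}
\begin{proof}
Note that $q\le e^{\alpha\delta N/4}$. By the Chernoff bound, some
$C_u$ is too large with probability at most $qe^{-\alpha N/3}=o(1)$.
Any $s$ given sets miss a given collection of at least $\delta N$
clauses with probability at most $e^{-\alpha\delta sN}$. So the
second requirement fails with probability at most
$q^s2^Ne^{-\alpha\delta sN}\le2^Ne^{-3N}=o(1)$.

Now suppose that $s^2$ elements have no conflict. Their cells are
distinct, so they have at least $s$ distinct first coordinates or at
least $s$ distinct second coordinates. By symmetry, assume the
former. For each of $s$ such coordinates $u$, take one element and
restrict its assignment to $X_u$. These restrictions agree pairwise,
so they extend to one assignment that satisfies all $s$ sets $C_u$.
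This assignment violates fewer than $\delta N$ clauses, a
contradiction.
\end{proof}

\begin{claim}\label{cl:lines}
The sets $B_j$ of a planted set are pairwise disjoint. The sets of
any two conflicting elements intersect.
\end{claim}
\begin{proof}
In each plane, the lines of a planted set have the same slope and
distinct offsets, so they are disjoint. Two elements of the same
cell share the point $(0,o)$ in each of their planes. Any other
conflicting pair disagrees on some block. In the plane of that block
their lines have different slopes, and hence meet.
\end{proof}

\begin{lemma}\label{lem:matrix}
A planted set has at most $r$ ones in each row of $A^{(r)}$. If the
choice is good and the formula is far from satisfiable, then every
set of at least $s^2+r$ elements has at least $r+1$ ones in some
row.
\end{lemma}
\begin{proof}
Consider a planted set and a row $(y,H)$. Exactly $r-1$ of its
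elements lie in cells of $H$, and by Claim~\ref{cl:lines} at most one
has $y\in B_j$. For the second statement, the two claims provide two
elements of the set whose sets $B_j$ share a point $y$. Take $r-1$
further elements of the set, and let $H$ be a set of $r-1$ cells
that includes their cells. All $r+1$ elements have a one in row
$(y,H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Let $s'=s^2+\lceil W\rceil$, which is a constant. We describe three
instances of width $W$ with objective $f(S)=|S|$. In each of them, a
planted set is feasible. In each of them, if the choice is good and
the formula is far from satisfiable, then no set of size $s'$ is
feasible.

\emph{Any $W\ge1$.} Take $A^{(r)}$ with $r=\lfloor W\rfloor$, and set
all capacities to $W$. Both properties follow from
Lemma~\ref{lem:matrix}. Here $k=O(K^{\lfloor W\rfloor})$. If $W$ is
not an integer, then also $m=O(K^{\lceil W\rceil})$ and
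$\Delta=O(K^{\lceil W\rceil-1})$.

\emph{Integral $W\ge2$.} Take $A^{(r)}$ with $r=W-1$, replace every
zero by $1/K$, and set all capacities to $W$. Tiny entries are used
in a similar way in~\cite{BKNS12,CQT20}. A planted set has load at
most $r+1=W$ in every row. In the far case, a set of size $s'$ has
$W$ ones and a further positive entry in some row, so it is
infeasible. Here $m=O(K^W)$ and
$\Delta\le O(K^r)+m/K=O(K^{W-1})$.

\emph{$W=1$.} Set all capacities to $1$. For each cell, take a row
with ones on the elements of that cell. For each cell, variable and
truth value, take one more row. In this row, the elements of the
cell that give the variable that value have entry $1$, all elements
that give it the opposite value have entry $1/K$, and the remaining
entries are $0$. A planted set meets only one kind of non-zero entry
in each row, so it is feasible. Every conflicting pair is
infeasible, so Claim~\ref{cl:good} gives the second property. Here
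$m\le K(1+6N)=O(K\ln K)$.

Suppose now that an algorithm has one of the ratios listed in the
theorem. On the corresponding instance, this ratio is $\omega(1/K)$.
If the formula is satisfiable and $N$ is large, the expected size of
the output is therefore at least $s'+1$. The output then has size at
least $s'$ with probability at least $1/n$. We run the algorithm
$3n$ times, and accept if it ever returns a feasible set of size at
least $s'$. This distinguishes the two cases with bounded error. The
total time is $2^{O(\alpha N)}$, where the constant in the exponent
depends only on $W$ and on the algorithm. For a sufficiently small
$\alpha$, this contradicts Gap-ETH.
\end{proof}

The matrix $A^{(1)}$ with unit capacities is a set packing instance
over $O(K^2)$ points. This gives the statement about set packing in
the introduction.

\appendix
\section{The Integrality Gap of Linear Packing Constraints}
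\label{app:gap}
We show that $\rho(m,W)$, including its dependence on the fractional
part of $W$, is the right quantity for the natural relaxation. The
construction adapts the gap example of~\cite{BKNS12} to non-integral
widths.

\begin{theorem}
Consider linear objectives and at most $m$ constraints of width $W$.
The worst-case ratio between the optimum over $P$ and the integral
optimum is $\Theta(\rho(m,W))$, with absolute constants.
\end{theorem}
\begin{proof}
The proof of Lemma~\ref{lem:greedy} uses only that $x^*\in P$ and
that~\eqref{eq:cut} holds. For linear $f$, both remain true when
$x^*$ is an optimal fractional solution and $\OPT$ is its value.
This gives the upper bound.

For the lower bound, write $r=\lfloor W\rfloor$, $\theta=\{W\}$ and
$\rho=\rho(m,W)$. We may assume that $\rho\ge12$. Let
$n=\lfloor r\rho/6\rfloor$ and
$\ell=\min\{n,\lceil1/\theta\rceil-1\}$, with $\ell=n$ if
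$\theta=0$. Then $\theta<1/\ell\le1$. Partition $[n]$ into
$\lceil n/\ell\rceil$ groups of size at most $\ell$. For each group
$D$ and each $r$-element set $Q\subseteq[n]$, take a row of capacity
$W$ with entries $1$ on $Q$, $1/\ell$ on $D\setminus Q$, and $0$
elsewhere. Let $f(S)=|S|$.

Any $r+1$ elements have load $r+1/\ell>W$ in some row. On the other
hand, the vector whose coordinates all equal $1/2$ has load at most
$(r+1)/2\le W$ in every row. So the gap is at least
$n/(2r)\ge\rho/24$.

It remains to count the rows. We have
$\binom nr\le(e\rho/6)^r\le(\rho/2)^r$. If $\ell=n$, then there are at
most $\rho^r\le m$ rows. Otherwise $\ell\ge1/(2\theta)$, and the
number of groups is at most $2n/\ell\le4\theta n\le\theta r\rho$. The
number of rows is then at most $r2^{-r}\theta\rho^{r+1}\le m$.
\end{proof}

\end{document}
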